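\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Th}{Theorem}[section]
\newtheorem{Lem}[Th]{Lemma}
\newtheorem{Cor}[Th]{Corollary}
\newtheorem{Prop}[Th]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[Th]{Definition}
\newtheorem{Not}[Th]{Notation}
\newtheorem{Rem}[Th]{Remark}
\newtheorem{Ex}[Th]{Example}

\newcommand{\cO}{\mathcal O}
\newcommand{\cI}{\mathcal I}
\newcommand{\C}{\mathbb C}
\renewcommand{\P}{\mathbb P}

\title{Almost nef tangent bundles and pseudoeffectivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Demailly, Peternell and Schneider asked whether a vector bundle which is nef
on almost every curve of a projective manifold is pseudoeffective. This is
true for line bundles and false for general vector bundles. We show that it
is false for tangent bundles, already on rational surfaces, and we determine
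all pairs (dimension, irregularity) for which a counterexample exists.
\end{abstract}

\maketitle

\section{Introduction}

Mori's characterization of projective space showed how strongly the positivity
of the tangent bundle constrains a projective manifold. Nefness of $T_X$ is
still very restrictive (cf. \cite{DPS1}): it fails as soon as one blows up a
point of $\P^2$. It is therefore natural to require positivity only away from
a small subset of $X$.

Demailly, Peternell and Schneider proposed two ways of doing so in
\cite[\S6]{DPS2}. A vector bundle is \emph{almost nef} if it is nef on every
curve through a very general point. It is \emph{pseudoeffective} if its
symmetric powers are generically generated by sections after an arbitrarily
small ample twist. The second condition implies the first, and they asked
whether the converse holds. For line bundles it does, by the theorem of
Boucksom, Demailly, P\u{a}un and Peternell \cite{BDPP}. For bundles of higher
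rank a counterexample was found by Ejiri, Fujino and Iwai \cite{EFI}.

For tangent bundles the two conditions have led to parallel theories with the
same conclusions. Hosono, Iwai and Matsumura proved that if $T_X$ is
pseudoeffective, then $X$ is a smooth fibration with rationally connected
fibers over an \'etale quotient of an abelian variety (\cite{HIM}). Iwai
obtained the same statement for almost nef $T_X$ (\cite{Iw}; see \cite{IMZ}
for singular varieties). Surfaces have also been studied under each hypothesis
separately, see \cite{HIM}, \cite{Iw} and \cite{Zh}. To our knowledge, it has
remained open whether the two classes of manifolds coincide.

The purpose of this note is to settle this question. We write
$q(X)=h^0(X,\Omega_X)$ for the irregularity of $X$.

\begin{Th}\label{th:main}
Let $n\ge1$ and $q\ge 0$ be integers. There exists a complex projective
manifold of dimension $n$ and irregularity $q$ whose tangent bundle is almost
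nef but not pseudoeffective if and only if
$$
q\le n-2\qquad\text{or}\qquad q=n-1\ge2 .
$$
In these cases the manifold can be chosen so that its tangent bundle is nef on
every curve not contained in a fixed divisor. If $q=0$, it can moreover be
chosen rational.
\end{Th}

In particular the two classification problems differ already for rational
surfaces.

As in \cite{EFI}, almost nefness comes from the fact that this property is
preserved by extensions. The difficulty is to make an extension which is not
pseudoeffective appear inside a tangent bundle. We use the tangent sequence of
a fibration by rational curves, and force all symmetric tensors to vanish to
high order along a divisor. In one construction this divisor is a component of
a singular fiber, and the vanishing is caused by a varying cross-ratio. In the
other it is a rational section covered by curves on which the tangent bundle
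is negative.

\section{Preliminaries}

Throughout, $X$ is a connected complex projective manifold. Curves are
irreducible, and a bundle is nef on a curve if its pull-back to the
normalization is nef. We refer to \cite[Ch.~6]{Laz} for the standard
properties of nef and ample vector bundles.

\begin{Def}
A vector bundle $E$ on $X$ is \emph{almost nef} if there are countably many
proper closed subvarieties $Z_i\subset X$ such that $E$ is nef on every curve
not contained in $\bigcup_i Z_i$.
\end{Def}

\begin{Def}\label{def:psef}
Let $H$ be an ample line bundle on $X$. A vector bundle $E$ is
\emph{pseudoeffective} if for every integer $a\ge1$ there is an integer
$b\ge1$ such that $S^{ab}E\otimes H^b$ is generated by its global sections at
the general point of $X$.
\end{Def}

\begin{Rem}\label{rem:psef}
Definition \ref{def:psef} does not depend on $H$. It is the notion used in
\cite{HIM} and \cite{EFI}, also known as weak positivity, and it is stronger
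than the pseudoeffectivity of the tautological line bundle. Nef bundles are
pseudoeffective. If $E$ is pseudoeffective and $E\to E'$ is generically
surjective, then $E'$ is pseudoeffective.
\end{Rem}

We will check the two conditions by means of the following criteria.

\begin{Lem}\label{lem:almost}
Let $0\to M\to W\to Q\to0$ be an exact sequence of vector bundles on $X$,
where $Q$ is nef and $M$ is a line bundle with a nonzero section. Suppose that
there is a generically surjective morphism $W\to T_X$. Then $T_X$ is nef on
every curve not contained in some fixed divisor.
\end{Lem}

\begin{proof}
Choose a divisor containing the zeros of the section and the locus where
$W\to T_X$ is not surjective. Let $C$ be the normalization of a curve not
contained in it. Then $\deg M|_C\ge0$, so $W|_C$ is an extension of nef
bundles and hence nef. Every quotient line bundle of $T_X|_C$ receives a
nonzero map from $W|_C$, so it has nonnegative degree. The same holds after
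any finite base change of $C$, and therefore $T_X|_C$ is nef.
\end{proof}

\begin{Lem}\label{lem:notpsef}
Let $f:X\to B$ be a surjective morphism onto a projective manifold of positive
dimension, and let $L$ be a big line bundle on $X$. Suppose that there is a
constant $c$ such that the map
$$
df:H^0(X,S^kT_X\otimes L^b)\longrightarrow H^0(X,f^*S^kT_B\otimes L^b)
$$
is zero for all positive integers $k,b$ with $k>cb$. Then $T_X$ is not
pseudoeffective.
\end{Lem}

\begin{proof}
Choose $r\ge1$ such that $L^r\otimes H^{-1}$ has a nonzero section, and a
positive integer $a>cr$. If $T_X$ were pseudoeffective, then
$S^{ab}T_X\otimes L^{rb}$ would be generically generated for some $b\ge1$.
Since $T_X\to f^*T_B$ is generically surjective, some section of this bundle
would have nonzero image under $df$, contrary to the hypothesis.
\end{proof}

The next lemma produces examples of higher dimension.

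\begin{Lem}\label{lem:product}
Suppose that $T_X$ is not pseudoeffective, but is nef on every curve not
contained in a divisor $Z$. Let $Y$ be a projective manifold with nef tangent
bundle. Then $T_{X\times Y}$ is not pseudoeffective, but is nef on every curve
not contained in $Z\times Y$.
\end{Lem}

\begin{proof}
The bundle $T_{X\times Y}$ is the direct sum of the pull-backs of $T_X$ and
$T_Y$, which gives the second assertion. For the first, take
$H=H_X\boxtimes H_Y$ with $H_X$ and $H_Y$ ample. If
$S^{ab}T_{X\times Y}\otimes H^b$ is generically generated, then so is its
restriction to a general slice $X\times\{y\}$, and hence so is the quotient
$S^{ab}T_X\otimes H_X^b$ of this restriction.
\end{proof}

Finally we need a known property of the Albanese map (cf. \cite{Iw}). We
include the short proof.

\begin{Lem}\label{lem:alb}
If $T_X$ is almost nef, then the Albanese map of $X$ is a surjective
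submersion. In particular $q(X)\le\dim X$.
\end{Lem}

\begin{proof}
It is enough to show that a nonzero holomorphic $1$-form $\eta$ has no zeros.
Suppose that $\eta(x)=0$, and let $C$ be the normalization of a curve through
$x$ and a very general point of $X$. The map $\eta:T_X|_C\to\cO_C$ is nonzero
and not surjective. Its image is a line bundle of negative degree, which
contradicts the nefness of $T_X|_C$.
\end{proof}

\section{Symmetric tensors on ruled varieties}

We first construct a rational surface with the required properties. We then
construct a $\P^1$-bundle over an abelian surface and prove Theorem
\ref{th:main}. We conclude with some remarks on surfaces.

\subsection{The rational case}

\begin{Not}\label{not}
Let $\varphi:\Sigma\to\P^1$ be the Hirzebruch surface obtained by adding a
section at infinity to the total space of $\cO_{\P^1}(16)$. Let $t$ be an
affine coordinate on $\P^1$ and $y$ a linear fiber coordinate over
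$\{t\ne\infty\}$, so that $y/t^{16}$ is a fiber coordinate over $\{t\neq0\}$.
Put $F_0=\varphi^{-1}(0)$, and consider the four sections
$\Gamma_i=\{y=y_i(t)\}$ given by
$$
y_1=0,\qquad y_2=1,\qquad y_3=2,\qquad y_4=3+t .
$$
They meet $F_0$ in four distinct points $p_i$.

For each $i$ we perform sixteen successive blow-ups, each centered at the
point where the strict transform of $\Gamma_i$ meets the fiber over $0$. We
denote by $\pi:S\to\Sigma$ the composition of these $64$ blow-ups, and set
$f=\varphi\circ\pi$ and $F=f^{-1}(0)$.

Near $p_i$ we use the coordinates $(t,z)$, where $z=y-y_i(t)$. Then
$(t,z/t^j)$ are coordinates on $S$ at the general point of the $j$-th
exceptional curve over $p_i$. For $j=16$ they are coordinates along the whole
of this curve except one point.
\end{Not}

\begin{Prop}\label{prop:surface}
The tangent bundle of the rational surface $S$ is nef on every curve not
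contained in a fixed divisor, and it is not pseudoeffective.
\end{Prop}

The proof rests on two lemmas. Over a neighborhood of $0\in\P^1$ the sections
$\Gamma_i$ are disjoint. There we let
$V=T_\Sigma(-\log\sum_i\Gamma_i)$ be the bundle of vector fields tangent to
all of them. It coincides with $T_\Sigma$ away from the $\Gamma_i$, and in the
coordinates $(t,z)$ at $p_i$ it has the frame $\partial_t$, $z\partial_z$.

\begin{Lem}\label{lem:cross}
$V|_{F_0}\cong\cO_{\P^1}(-1)^{\oplus2}$.
\end{Lem}

\begin{proof}
The differential of $\varphi$ gives an exact sequence
$$
0\to T_{F_0}(-p_1-p_2-p_3-p_4)\cong\cO_{\P^1}(-2)\to V|_{F_0}\to\cO_{\P^1}\to0 .
$$
It suffices to show that this sequence does not split. A splitting would give
a section of $T_\Sigma|_{F_0}$ of the form $\partial_t+P(y)\partial_y$, with
$P$ a polynomial of degree at most two, which is tangent to $\Gamma_i$ at
$p_i$ for every $i$. This means that $P(y_i(0))=y_i'(0)$, that is,
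$P(0)=P(1)=P(2)=0$ and $P(3)=1$. No such polynomial exists.
\end{proof}

Fix an ample line bundle $L$ on $\Sigma$ and put $d=L\cdot F_0$. A section of
$S^kT_S\otimes\pi^*L^b$ defines a section of $S^kT_\Sigma\otimes L^b$ outside
the points $p_i$, and hence on all of $\Sigma$.

\begin{Lem}\label{lem:order}
A nonzero section $s$ of $S^kT_S\otimes\pi^*L^b$, viewed on $\Sigma$, vanishes
along $F_0$ to order at least $3k-4bd$.
\end{Lem}

\begin{proof}
Let $m$ be the order of vanishing, and put $\bar s=(t^{-m}s)|_{F_0}$. We
regard $\bar s$ as a nonzero rational section of $(S^kV\otimes L^b)|_{F_0}$.
It is regular outside the points $p_i$. We claim that its pole order at each
$p_i$ is at most $(m+k)/16$.

Trivialize $L$ near $p_i$ and write
$$
s=\sum_{j=0}^k c_j(t,z)\,\partial_t^{\,k-j}(z\partial_z)^j ,
$$
where the products are symmetric products and each $z^jc_j$ is holomorphic.
Let $w=z/t^{16}$. On the part $w\ne0$ of the chart $(t,w)$ of $S$, the bundle
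$T_S$ has the frame
$$
\Big(\frac{\partial}{\partial t}\Big)_{w}=\partial_t+\frac{16}{t}\,z\partial_z,
\qquad w\frac{\partial}{\partial w}=z\partial_z .
$$
Since $s$ is regular on $S$, it is a homogeneous polynomial of degree $k$ in
these two fields with holomorphic coefficients. Hence $t^kc_j(t,t^{16}w)$ has
no pole along $t=0$.

The substitution $z=t^{16}w$ sends $t^\alpha z^\beta$ to
$t^{\alpha+16\beta}w^\beta$, so distinct monomials remain distinct. Therefore
every monomial $t^\alpha z^\beta$ occurring in some $c_j$ satisfies
$$
\alpha+16\beta\ge-k .
$$
The monomials contributing to $\bar s$ have $\alpha=m$, so they have
$\beta\ge-(m+k)/16$. This proves the claim.

By Lemma \ref{lem:cross}, the bundle $(S^kV\otimes L^b)|_{F_0}$ is a direct
sum of line bundles of degree $bd-k$. As $\bar s\ne0$, we obtain
$$
bd-k+4\cdot\frac{m+k}{16}\ge0 ,
$$
that is, $m\ge3k-4bd$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:surface}]
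Each blow-up in \ref{not} is centered at a smooth point of a reduced fiber.
Thus $F$ is a reduced divisor with simple normal crossings, and $f$ is smooth
outside $F$. Near a point of $F$ the map $f$ is given in suitable coordinates
by $t=x_1$ or $t=x_1x_2$, and the logarithmic field $x_1\partial_{x_1}$ maps
to $t\partial_t$. We therefore have an exact sequence of vector bundles
$$
0\to M\to T_S(-\log F)\to f^*T_{\P^1}(-\log\{0\})\cong f^*\cO_{\P^1}(1)\to0 .
$$

The vertical vector field $t^{16}\partial_y$ is regular on $\Sigma$. In the
coordinates $(t,w_j=z/t^j)$ it equals $t^{16-j}\partial_{w_j}$. It thus has no
pole along any exceptional curve, and is regular on $S$. Since it annihilates
$t$, it is a nonzero section of $M$. Lemma \ref{lem:almost}, applied to the
inclusion $T_S(-\log F)\subset T_S$, gives the first assertion.

Now let $s$ be a section of $S^kT_S\otimes\pi^*L^b$ with $df(s)\ne0$, and let
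$m$ be its order of vanishing along $F_0$. On $\Sigma$, the image $df(s)$ is a
nonzero section of
$$
\varphi^*T_{\P^1}^{\otimes k}\otimes L^b\cong\cO_\Sigma(2kF_0)\otimes L^b
$$
which vanishes along $F_0$ to order at least $m$. Hence the class
$(2k-m)F_0+bL$ is effective. Intersecting it with $L$ and using Lemma
\ref{lem:order}, we get
$$
3k-4bd\le m\le 2k+b\,\frac{L^2}{d}.
$$
So $k\le(4d+L^2/d)\,b$. Since $\pi^*L$ is big, Lemma \ref{lem:notpsef} shows
that $T_S$ is not pseudoeffective.
\end{proof}

\subsection{The general case}

Products with $S$ only give examples with $q\le n-2$. When $q=n-1$, Lemma
\ref{lem:alb} shows that the manifold is a smooth family of curves over an
abelian variety, so the obstruction cannot come from a singular fiber of this
family.

Let $A$ be an abelian surface, $\cI_0$ the ideal sheaf of its origin and $L$
an ample line bundle on $A$. We use Serre's construction. Since $H^2(A,L)=0$,
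the map
$$
\operatorname{Ext}^1(\cI_0,L)\to H^0(A,\mathcal Ext^1(\cI_0,L))\cong\C
$$
is surjective. A class with nonzero image defines an extension
\begin{equation}\label{eq:serre}
0\to L\to E\to\cI_0\to0
\end{equation}
in which $E$ is locally free. Near the origin, the map $E\to\cO_A$ is given in
a suitable frame by a pair of local coordinates $(u,v)$.

\begin{Prop}\label{prop:threefold}
Let $f:X\to A$ be the $\P^1$-bundle of lines in $E$. Then $T_X$ is nef on
every curve not contained in a fixed divisor, and it is not pseudoeffective.
\end{Prop}

\begin{proof}
The composition $\cO_X(-1)\to f^*E\to\cO_X$ is a section of $\cO_X(1)$. Let
$D$ be its zero divisor. Over $A\setminus\{0\}$ it is a section of $f$. Near
the origin it has the equation $u\xi+v\eta=0$, where $[\xi:\eta]$ are fiber
coordinates. Thus $\sigma=f|_D:D\to A$ is the blow-up of the origin. We denote
its exceptional curve by $e$.

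Since $\det E=L$, we have
$$
T_{X/A}\cong\cO_X(2)\otimes f^*L\cong\cO_X(2D)\otimes f^*L .
$$
This line bundle has a nonzero section, because ample line bundles on abelian
varieties do. The first assertion follows from Lemma \ref{lem:almost} and the
sequence
$$
0\to T_{X/A}\to T_X\to f^*T_A\cong\cO_X^{\oplus2}\to0 .
$$

We next show that $D$ is covered by curves on which $T_X$ is negative. From
$K_X=-2D-f^*L$ and $K_D=e$, adjunction gives $D|_D=-\sigma^*L-e$. Fix $r$ such
that $r\sigma^*L-2e$ is very ample on $D$, and let $C$ be a general member of
the corresponding linear system. Then
$$
\delta:=-D\cdot C=\sigma^*L\cdot C+2>0 .
$$

The smooth curve $C$ meets $e$ in two distinct points $x_1,x_2$. They
correspond to distinct lines $\ell_1,\ell_2\subset T_0A$, and the image of
$d\sigma$ at $x_i$ is $\ell_i$. If we trivialize $T_A$ by means of
$T_0A=\ell_1\oplus\ell_2$, then $d\sigma$ gives an injection
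$$
T_D|_C\hookrightarrow\cO_C(-x_2)\oplus\cO_C(-x_1).
$$
Projecting to one summand, we see that $T_D|_C$ is an extension of two line
bundles of negative degree. The quotient of $T_X|_C$ by $T_D|_C$ has degree
$-\delta$. Consequently $S^kT_X|_C$ has a filtration whose graded pieces are
line bundles of degree at most $-k$.

Let $H$ be ample on $X$, and let $s$ be a nonzero section of
$S^kT_X\otimes H^b$ vanishing along $D$ to order exactly $m$. It induces a
nonzero section of $(S^kT_X\otimes H^b(-mD))|_D$, which remains nonzero on a
general $C$. By the filtration above,
\begin{equation}\label{eq:lower}
-k+b\,H\cdot C+m\delta\ge0 .
\end{equation}

Suppose that $df(s)\ne0$. Since $T_A$ is trivial, some component of $df(s)$ is
a nonzero section of $H^b(-mD)$. Restricting it to a general fiber $\ell$ of
$f$, for which $D\cdot\ell=1$, we find $m\le b\,H\cdot\ell$. Together with
\eqref{eq:lower} this gives
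$$
k\le(H\cdot C+\delta\,H\cdot\ell)\,b ,
$$
and we conclude by Lemma \ref{lem:notpsef}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
Let $A_j$ denote an abelian variety of dimension $j\ge0$. If $q\le n-2$, we
take
$$
S\times\P^{n-q-2}\times A_q ,
$$
with $S$ as in Proposition \ref{prop:surface}. This manifold is rational when
$q=0$. If $q=n-1\ge2$, we take $X\times A_{q-2}$, with $X$ as in Proposition
\ref{prop:threefold}. These manifolds have dimension $n$ and irregularity $q$,
and they have the required properties by Lemma \ref{lem:product}.

Conversely, let $X$ have dimension $n$, irregularity $q$ and almost nef
tangent bundle. By Lemma \ref{lem:alb} we have $q\le n$. It remains to show
that $T_X$ is pseudoeffective when $q=n$, when $(n,q)=(1,0)$, and when
$(n,q)=(2,1)$.

If $q=n$, the Albanese map is \'etale and $T_X$ is trivial. If $(n,q)=(1,0)$,
then $X=\P^1$.

The case $(n,q)=(2,1)$ is covered by the results on surfaces in \cite{HIM} and
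\cite{Iw}; here is a direct argument. The Stein factorization of the Albanese
map is a smooth morphism $f:X\to B$ with connected fibers onto an elliptic
curve. Thus $T_X$ is an extension of $\cO_X$ by $T_{X/B}=\cO_X(-K_X)$. Since
$T_X$ is nef on a very general fiber, the fibers have genus at most one.

If the genus is one, then $K_X$ is the pull-back of a line bundle on $B$ of
degree $\chi(\cO_X)=c_2(X)/12=0$. Hence $T_X$ is nef.

If the genus is zero, then $X$ is the projectivization of a rank two bundle on
$B$. When this bundle is semistable, $T_{X/B}$ is nef (\cite[\S6.4]{Laz}), and
so is $T_X$. When it is unstable it splits, and $X$ is the fiberwise
compactification of a line bundle $N$ of positive degree. The Atiyah algebra
$\operatorname{At}(N)$ is an extension of $T_B$ by $\cO_B$, hence nef. Its
local sections define fiberwise linear vector fields on the total space of $N$,
and local sections of $N$ define vertical translations. Both kinds of fields
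extend across the section at infinity. We obtain a morphism
$$
f^*(\operatorname{At}(N)\oplus N)\to T_X
$$
which is surjective over the total space of $N$. By Remark \ref{rem:psef},
$T_X$ is pseudoeffective.
\end{proof}

\subsection{Comments on surfaces}

The variation of the cross-ratio of the four sections is essential in
Proposition \ref{prop:surface}.

\begin{Ex}\label{ex:const}
Let $S_0$ be the surface constructed as in \ref{not}, but with $y_4=3$. The
vector field $t\partial_t$ is regular on $\Sigma$. In the coordinates
$(t,w_j=z/t^j)$ it equals $t\partial_t-jw_j\partial_{w_j}$, so it is regular
on $S_0$. Together with $t^{16}\partial_y$ it generates $T_{S_0}$ at the
general point. Hence $T_{S_0}$ is pseudoeffective.
\end{Ex}

It follows that pseudoeffectivity is not an open condition, even among
surfaces with almost nef tangent bundle.

\begin{Cor}
There is a smooth projective family of rational surfaces
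$(S_\varepsilon)_{\varepsilon\in\C}$ such that $T_{S_\varepsilon}$ is almost
nef for every $\varepsilon$, and pseudoeffective exactly for $\varepsilon=0$.
\end{Cor}

\begin{proof}
Carry out the construction of \ref{not} with $y_4=3+\varepsilon t$. The
centers of the blow-ups form sections over the $\varepsilon$-line, so the
resulting family is smooth and projective. For $\varepsilon\ne0$, the
substitution $t\mapsto\varepsilon t$ gives $S_\varepsilon\cong S$, and
Proposition \ref{prop:surface} applies. For $\varepsilon=0$, the tangent
bundle is generically generated by Example \ref{ex:const}, hence both almost
nef and pseudoeffective.
\end{proof}

\end{document}
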